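# A short linear proof of the Tanaka symmetry bound on supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov, Santi and The showed that the symmetry superalgebra of a filtered $G_0$-structure on a supermanifold is no larger than the Tanaka–Weisfeiler prolongation $\mathfrak g$, and that the automorphisms form a Lie supergroup when $\mathfrak g$ is finite-dimensional. Their proof builds a tower of normalised frame bundles and a canonical parallelism. We prove both theorems without that construction. One short induction turns the linear equation for a symmetry into a first-order system for a $\mathfrak g$-valued function. The dimension bound then follows from uniqueness for linear ODEs. The group theorem follows from the same system, by an argument modelled on the closed subgroup theorem.

## 1. Introduction

### Setting

Supermanifolds $M=(M_o,\mathcal A)$ are real, smooth, Hausdorff and second countable. We write $\bar f$ and $\bar X$ for the reductions to $M_o$ of a superfunction $f$ and of an even vector field $X$. Dimensions take values in $\mathbb N\cup\{\infty\}$.

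Let $\mathcal D$ be a bracket-generating, strongly regular distribution with symbol $\mathfrak m=\mathfrak g_{-\mu}\oplus\dots\oplus\mathfrak g_{-1}$. Let $\mathcal D=\mathcal D^1\subset\mathcal D^2\subset\cdots$ be its weak derived flag, so $\mathcal D^i=\mathcal TM$ for $i\ge\mu$. Strong regularity provides local isomorphisms $\mathcal A\otimes\mathfrak m\to\bigoplus_i\mathcal D^i/\mathcal D^{i-1}$ of graded Lie superalgebras over $\mathcal A$.

A *filtered $G_0$-structure* $(M,\mathcal D,q)$ is a reduction of the bundle of these isomorphisms to a Lie subsupergroup $G_0\subset\mathrm{Aut}_{gr}(\mathfrak m)$, not necessarily closed. Put $\mathfrak g_0=\mathrm{Lie}\,G_0$, and let

- $\mathfrak s$ be the Lie superalgebra of vector fields preserving $\mathcal D$ and the reduction (the *symmetries*);
- $\Gamma$ be the group of diffeomorphisms of $M$ preserving them;
- $\mathfrak a\subset\mathfrak s_{\bar0}$ be the set of complete even symmetries.

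The prolongation $\mathfrak g=\mathrm{pr}(\mathfrak m,\mathfrak g_0)=\bigoplus_k\mathfrak g_k$ is defined recursively. For $k\ge1$, the space $\mathfrak g_k$ consists of those $\phi\in W_k=\bigoplus_{i=1}^\mu\mathrm{Hom}(\mathfrak g_{-i},\mathfrak g_{k-i})$ for which

$$(\delta\phi)(v,w):=[\phi(v),w]-(-1)^{|v||w|}[\phi(w),v]-\phi([v,w])=0\qquad(v,w\in\mathfrak m).\tag{1}$$

Here Hom includes maps of both parities, and $[z,v]=z(v)$ when $z$ has degree $\ge0$. Equation (1) is the usual derivation identity, written so that its signs do not depend on the parity of $\phi$.

### The theorems

**Theorem A.** *If $M_o$ is connected, then $\dim\mathfrak s_{\bar0}\le\dim\mathfrak g_{\bar0}$ and $\dim\mathfrak s_{\bar1}\le\dim\mathfrak g_{\bar1}$. The same bounds hold for germs of symmetries at any point.*

**Theorem B.** *Suppose that $\dim\mathfrak g<\infty$ and that $M_o$ has finitely many components. Then $\Gamma$ is a second countable Lie group acting smoothly on $M$, with Lie algebra $\mathfrak a$. Put $\mathfrak b=\{Y\in\mathfrak s_{\bar1}:[Y,\mathfrak s_{\bar1}]\subset\mathfrak a\}$. Then*

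$$\mathrm{Aut}(M,\mathcal D,q)=(\Gamma,\ \mathfrak a\oplus\mathfrak b)$$

*is a super Harish-Chandra pair, that is, a Lie supergroup. If $M_o$ is connected, its even and odd dimensions are at most those of $\mathfrak g$.*

These are Theorems 1.1 and 1.2 of Kruglikov, Santi and The [KST], with one necessary correction to a definition. In [KST], the superalgebra of the pair is the set of all complete symmetries. Every odd field is complete in the sense used there, so this set is $\mathfrak a\oplus\mathfrak s_{\bar1}$. It is closed under brackets exactly when $\mathfrak b=\mathfrak s_{\bar1}$. Thus our pair is theirs whenever theirs is defined.

Theirs is not always defined. On $(0,1)\times\mathbb R^{0|1}$, take the distribution framed by $\partial_\theta-\theta\partial_t$, with $G_0$ trivial. Then $\mathfrak g=\mathfrak m$, and $Y=\partial_\theta+\theta\partial_t$ is an odd symmetry, but $[Y,Y]=2\partial_t$ is incomplete.

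### Previous proofs

For ordinary manifolds the results go back to Tanaka [T], who constructed a canonical parallelism on a tower of bundles. Later versions of that construction include [Z], [AD] and [HM]. Ostermayr [O] treated automorphisms of $G$-structures on supermanifolds, the case $\mathcal D=\mathcal TM$.

The only proof I know in the generality above is that of [KST]. It constructs the tower in the super category and normalises horizontal and vertical structure functions at each level. It then applies results of Kobayashi [Ko] and Ostermayr on automorphisms of parallelisms.

The closest precedent for our method is due to Kruglikov [K1, K2]. He bounds the symmetry algebra on an ordinary manifold, without assuming constant symbol, by studying the linear symmetry equation. He completes it to involution and compares its symbols with $\mathfrak g$ at regular points. A super version is sketched in [KST, §4.2]. I take from [K2] the idea of filtering differential operators by weight modulo the equation. Closing up an overdetermined linear system by adding unknowns is classical; see [N] for filtered manifolds.

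### What is new

The contribution is the proof.

1. Lemma 1 gives an explicit first-order system with values in $\mathfrak g$, valid at every point. It needs no prolonged bundles, normalisation conditions, completion to involution or regular points. The system depends on arbitrary choices, and this is what makes it easy to obtain.
2. The two parities are treated independently. Theorem A is therefore also proved when only one of $\mathfrak g_{\bar0},\mathfrak g_{\bar1}$ is finite-dimensional, as for $\mathfrak g=\mathbb R\partial_t\oplus\mathbb R[t]\partial_\theta$. This case is included in the statement in [KST], but the proof there assumes $\dim\mathfrak g<\infty$.
3. Theorem B is deduced from the same linear lemma, with no appeal to a theorem on transformation groups.

Theorem A uses only linear algebra and uniqueness for linear ODEs. Theorem B also uses elementary analysis, flows of even vector fields [GW], and the standard equivalence between Lie supergroups and super Harish-Chandra pairs [CCF].

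## 2. The symmetry equation

A local section of the reduction lifts to an even $\mathcal A$-linear isomorphism $\mathcal A\otimes\mathfrak m\to\mathcal TM$, $v\mapsto E_v$. Call this an *adapted frame*. The fields $E_v$ with $v\in\mathfrak g_{-i}\oplus\dots\oplus\mathfrak g_{-1}$ span $\mathcal D^i$, and

$$[E_v,E_w]-E_{[v,w]}\in\mathcal D^{i+j-1}\qquad(v\in\mathfrak g_{-i},\ w\in\mathfrak g_{-j}).\tag{2}$$

Let $\mathfrak n\subset\mathrm{End}\,\mathfrak m$ be the span of the maps of positive degree. Two adapted frames differ by a morphism into $H=G_0\ltimes(1+\mathfrak n)\subset GL(\mathfrak m)$, whose Lie superalgebra is $\mathfrak h=\mathfrak g_0\oplus\mathfrak n$.

For a vector field $X$, define $A_X\in\mathcal A\otimes\mathrm{End}\,\mathfrak m$ by

$$[X,E_v]=E_{A_Xv}\qquad(v\in\mathfrak m).$$

The field $X$ preserves $\mathcal D$, and hence every $\mathcal D^i$, exactly when $A_X$ has no part of negative degree. It then preserves the reduction exactly when the degree-zero part of $A_X$ lies in $\mathcal A\otimes\mathfrak g_0$. So, in any adapted frame, the symmetries are the solutions of the linear first-order equation

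$$LX=0,\qquad\text{where } LX:=A_X \bmod \mathcal A\otimes\mathfrak h .$$

## 3. Proof of Theorem A

Fix a parity $p\in\{0,1\}$ and a connected chart $U$ with coordinates $x^a$ (even and odd) and an adapted frame. Put $D_v=(-1)^{p|v|}E_v$. These fields also satisfy (2).

Let $\mathcal Q$ be the space of linear differential operators

$$X\mapsto\sum c_{a,\alpha}\,\partial^\alpha X^a,\qquad c_{a,\alpha}\in\mathcal A(U),$$

acting on local vector fields $X=\sum X^a\partial_a$ of parity $p$. Functions and vector fields act on $\mathcal Q$ by composition on the left. On $\mathcal Q\otimes\mathfrak g$, let $D_v$ act on the first factor and $[\,\cdot\,,w]$ on the second. These two operations commute, with no sign.

We shall construct operators $u_k\in\mathcal Q\otimes\mathfrak g_k$, with $u_k=0$ for $k<-\mu$. Let $I_k\subset\mathcal Q$ be the $\mathcal A(U)$-module generated by

- the components of the $u_l$ with $l\le k$, and
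- the components of $L$ and all their derivatives.

Congruences modulo $I_k$ are meant componentwise.

**Lemma 1.** *There are $u_k\in\mathcal Q\otimes\mathfrak g_k$ such that $u_k(X)\in\mathcal A\otimes\mathfrak g_k$ has parity $p$ and*

$$D_vu_{k-i}\equiv[u_k,v]\pmod{I_{k-1}}\qquad(i\ge1,\ v\in\mathfrak g_{-i})\tag{$*_k$}$$

*for every $k$. Moreover, $\bigcup_kI_k=\mathcal Q$.*

*Proof.* **Degrees $k\le0$.** Write $X=\sum f^aE_{v_a}$, where $(v_a)$ is a homogeneous basis of $\mathfrak m$. For $k<0$, let $u_k(X)$ be the $\mathfrak g_k$-part of $\sum f^a\otimes v_a$. Choose an even projection $\pi_0:\mathrm{End}\,\mathfrak m\to\mathfrak g_0$ that kills $\mathfrak n$, and put $u_0(X)=-\pi_0A_X$. Modulo the components of $LX$, the matrix $A_X+u_0(X)$ has values in $\mathfrak n$.

The Leibniz rule gives

$$[X,E_v]=\sum f^a[E_{v_a},E_v]-\sum(D_vf^a)E_{v_a}.$$

Take the $\mathfrak g_{k-i}$-component of this identity in the frame. Modulo $L$, the left side gives $0$ if $k<0$ and $-[u_0,v]$ if $k=0$. By (2), the first sum gives terms in $I_{k-1}$, plus $[u_k,v]$ if $k<0$. The last term gives $-D_vu_{k-i}$. This proves $(*_k)$ for $k\le0$.

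**Degrees $k\ge1$.** Suppose that $u_l$ is defined and $(*_l)$ holds for all $l<k$. These relations and the Leibniz rule give

$$\mathcal D^i\cdot I_l\subset I_{l+i}\qquad\text{whenever } l+i<k.\tag{3}$$

Define $\phi\in\mathcal Q\otimes W_k$ by $\phi(v)=D_vu_{k-i}$ for $v\in\mathfrak g_{-i}$. Take $v\in\mathfrak g_{-i}$ and $w\in\mathfrak g_{-j}$, and put $z=u_{k-i-j}$. By $(*_{k-i})$, we have $D_wz\equiv[u_{k-i},w]$ modulo $I_{k-i-1}$. Applying $D_v$ and using (3), we get

$$D_vD_wz\equiv[\phi(v),w]\pmod{I_{k-1}}.$$

The same holds with $v$ and $w$ exchanged. Hence

$$[\phi(v),w]-(-1)^{|v||w|}[\phi(w),v]\equiv[D_v,D_w]z\equiv D_{[v,w]}z=\phi([v,w])\pmod{I_{k-1}},$$

where the second congruence follows from (2) and (3). In other words, $\delta\phi\equiv0$.

Choose an even projection $\pi_k:W_k\to\mathfrak g_k=\ker\delta$, and put $u_k=\pi_k\phi$. The linear map $1-\pi_k$ vanishes on $\ker\delta$, so it factors through $\delta$. Therefore $\phi\equiv u_k$ modulo $I_{k-1}$, which is $(*_k)$. Since $D_vu_{k-i}(X)$ has parity $p+|v|$, the element $u_k(X)$ has parity $p$.

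Finally, $\bigcup I_k$ contains the coefficients of $X$, and by (3) it is closed under differentiation. So it equals $\mathcal Q$. ∎

*Proof of Theorem A.* Fix $p$. We may assume $\dim\mathfrak g_{\bar p}<\infty$. Let $X$ be a symmetry of parity $p$. Odd functions reduce to zero, so

$$\bar u=\big(\overline{u_k(X)}\big)_k$$

is a smooth map from $U_o$ to the finite-dimensional space $\mathfrak g_{\bar p}$.

Since $LX=0$, the relations $(*_k)$ with $v$ even reduce to

$$\bar E_v\,\bar u=K_v\,\bar u,$$

where the $K_v$ are smooth matrices. These fields $\bar E_v$ span $TU_o$, so $\bar u$ satisfies a homogeneous linear ODE along every curve in $U_o$.

Suppose that $\bar u(y)=0$ at one point $y$. Then $\bar u=0$ on $U_o$. Because $\bigcup I_k=\mathcal Q$, every derivative $\partial^\alpha X^a$ reduces to zero on $U_o$. This includes the derivatives in odd directions, so $X=0$ on $U$.

In particular, the closed set of points where $X$ vanishes to infinite order is also open, since the argument applies in a chart around any of them. As $M_o$ is connected, $\bar u(y)=0$ forces $X=0$ on $M$. Thus $X\mapsto\bar u(y)$ is a linear injection $\mathfrak s_{\bar p}\to\mathfrak g_{\bar p}$.

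Finitely many independent germs have independent representatives on a common connected neighbourhood. So the bound also holds for germs. ∎

This proof applies without change to real-analytic and complex-analytic supermanifolds.

## 4. Proof of Theorem B

Assume the hypotheses of Theorem B, and take $p=0$. Applying Theorem A to each component shows that $\dim\mathfrak s<\infty$.

We follow the von Neumann–Cartan proof of the closed subgroup theorem: we show that automorphisms approaching the identity have a limiting direction in $\mathfrak a$. Rescaling small transformations to obtain a vector field is also the idea behind H. Cartan's theorem on bounded domains and the work of Bochner and Montgomery [BM].

### Conventions

For a finite family $f$ of superfunctions in a chart, let $|f|_r(y)$ be the Euclidean norm of the list of numbers $\overline{\partial^\alpha f}(y)$ with $|\alpha|\le r$, odd derivatives included. Convergence in $C^\infty$ means locally uniform convergence in every $|\cdot|_r$.

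The group $\Gamma$ acts on the principal $H$-bundle $P$ of adapted frames. Give $\Gamma$ the topology of $C^\infty$ convergence of maps and their inverses on $P$. (We use $P$ rather than $M$ only because $G_0$ need not be closed.) As for ordinary manifolds, the chain rule shows that $\Gamma$ is a topological group whose action on $\mathcal A(M)$ is jointly continuous. It is Hausdorff and second countable. We identify $\varphi\in\Gamma$ with the operator $T=\varphi^*$ on $\mathcal A(M)$, and write products as products of operators.

An even vector field $X$ has a unique maximal flow, with the same domain as the flow of $\bar X$ [GW, Theorem 2.3]. Applying this on $\mathbb R^d\times M$ gives smooth dependence on parameters. An even symmetry lifts, linearly in $X$, to an $H$-invariant field on $P$, and an invariant field on a principal bundle is complete if its projection is. So each $X\in\mathfrak a$ generates a continuous one-parameter subgroup $e^{tX}$ of $\Gamma$.

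### An estimate for small automorphisms

In a chart $U$ as in §3, define the *displacement* of $T=\varphi^*\in\Gamma$ to be the even vector field

$$Z=\sum(Tx^a-x^a)\,\partial_a\qquad\text{on }U\cap\varphi^{-1}(U).$$

**Lemma 2.** *For each such chart there is an integer $N$ with the following properties.*

*(a) Let $T_n\to1$ in $\Gamma$, with displacements $Z_n$, and let $B\subset U_o$ be a closed coordinate ball. For every $r$ there is a constant $C_r$ such that, for large $n$,*

$$\max_B|Z_n|_r\le C_r\min_B|Z_n|_N .$$

*(b) If the displacement of $T\in\Gamma$ satisfies $|Z|_N(y)=0$, then $T$ is the identity over the component of $M_o$ containing $y$.*

*Proof.* **A linear estimate.** Only finitely many $u_k$ are nonzero. Let $N$ bound their orders. By Lemma 1, there is $c\ge0$ such that each derivative of order $N+1$ of an arbitrary even field $Z$ is a fixed $\mathcal A(U)$-linear combination of

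- derivatives of $Z$ of order at most $N$, and
- derivatives of $LZ$ of order at most $N+c$.

Differentiating these identities gives, on $B$,

$$|Z|_{r+1}\le C_r\big(|Z|_r+|LZ|_{r+c}\big)\qquad(r\ge N).\tag{4}$$

Keeping $c$ fixed, enlarge $N$ so that $N\ge c+2$.

**For a displacement, $LZ$ is quadratic.** Write $TE_vT^{-1}=E_{Jv}$. Since $T$ preserves adapted frames, $J$ is a morphism into $H$. Put $E_v^a=E_vx^a$. Applying both sides to $Tx^a$ gives

$$E_{Jv}(x^a+Z^a)=E^a_v(x+Z).$$

This determines $J$ as a smooth function of $x$ and $\xi=(Z^a,\partial_bZ^a)$ near $\xi=0$. To first order in $\xi$, it reads

$$E_{(J-1)v}\,x^a=ZE_v^a-E_vZ^a=[Z,E_v]x^a .$$

Hence $J=1+A_Z+O(\xi^2)$.

By the local form of an immersion, there is a morphism $\rho$ from a neighbourhood of $1$ in $GL(\mathfrak m)$ to $(\mathrm{End}\,\mathfrak m)/\mathfrak h$ that vanishes on a neighbourhood $H'$ of $1$ in $H$ and whose differential at $1$ is the quotient map. Wherever $\xi$ is small and $J$ lies in $H'$, we have $\rho(J)=0$. Taylor's formula turns this into

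$$LZ=\sum R_{\beta\gamma}(x,\xi)\,\xi^\beta\xi^\gamma,\tag{5}$$

with smooth $R_{\beta\gamma}$ independent of $T$.

**Proof of (a).** For large $n$, equation (5) holds for $Z=Z_n$ near $B$. Each $|Z_n|_s$ is bounded on $B$, uniformly in $n$. Differentiate (5) at most $s$ times. In each resulting term, one of the two factors $\xi^\beta,\xi^\gamma$ receives at most $s/2$ derivatives, and all the other factors are bounded. Hence

$$|LZ_n|_s\le C_s|Z_n|_{\lfloor s/2\rfloor+1}.$$

For $r\ge N$ we have $\lfloor(r+c)/2\rfloor+1\le r$. So (4) becomes

$$|Z_n|_{r+1}\le C_r|Z_n|_r\quad\text{on }B\qquad(r\ge N).\tag{6}$$

Taking $r=N$ shows that the vector $w=(\overline{\partial^\alpha Z_n^a})_{|\alpha|\le N}$ satisfies $|dw|\le C|w|$ on $B$. Grönwall's inequality along segments gives $\max_B|w|\le C'\min_B|w|$. Together with (6), this proves (a).

**Proof of (b).** Here $\xi$ has value $0$ and $J$ has value $1$ at $y$, so (5) holds near a small ball $B$ centred at $y$. The proof of (a) applies to the single field $Z$ on $B$, and gives $Z=0$ near $y$. Consequently the set of points where $T$ agrees with the identity to infinite order contains $y$ and is open. It is also closed. ∎

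### Limiting directions

We write $T_n=1+\epsilon_nX+o(\epsilon_n)$ to mean that $T_n\to1$ in $\Gamma$, that $0<\epsilon_n\to0$, and that $(T_nf-f)/\epsilon_n\to Xf$ in $C^\infty$ for every $f\in\mathcal A(M)$.

**Lemma 3.** *(a) If $T_n\to1$ and $T_n\ne1$, then along a subsequence $T_n=1+\epsilon_nX+o(\epsilon_n)$ for some $\epsilon_n$ and some nonzero $X\in\mathfrak s_{\bar0}$.*

*(b) If $X\in\mathfrak s_{\bar0}$ and $T_n=1+\epsilon_nX+o(\epsilon_n)$, then $X$ is complete.*

*Proof.* (a) Cover $M_o$ by the interiors of countably many balls $B$ as in Lemma 2. For large $n$, put $m_n(B)=\min_B|Z_n|_N$, using the chart and the integer $N$ belonging to $B$. Taylor's formula gives, locally,

$$T_nf-f=\sum Z_n^a\,h_a(x,Z_n),\qquad h_a(x,0)=\partial_af,\tag{7}$$

with smooth $h_a$ depending only on $f$. If $B$ meets $B'$, apply (7) at a common point to the coordinates of $B'$. Lemma 2(a) then gives $m_n(B')=O(m_n(B))$.

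Select one ball in each component of $M_o$, and let $\epsilon_n$ be the sum of $m_n(B)$ over these finitely many balls. Then $\epsilon_n\to0$, and $\epsilon_n>0$ by Lemma 2(b). Following chains of overlapping balls, we get $m_n(B)=O(\epsilon_n)$ for every $B$.

By Lemma 2(a), the fields $Z_n/\epsilon_n$ are bounded on each $B$, together with all their derivatives. By Arzelà–Ascoli and a diagonal argument, a subsequence converges in $C^\infty$ on every $B$. By (7), the limits glue to a global even field $X$ with $(T_nf-f)/\epsilon_n\to Xf$.

The sum of $\min_B|X|_N$ over the selected balls is $1$, so $X\ne0$. Dividing (5) by $\epsilon_n$ and passing to the limit gives $LX=0$.

(b) For $(y,Y)\in M_o\times\mathfrak s_{\bar0}$, let $\Lambda(y,Y)$ be the maximal interval of existence of the integral curve of $\bar Y$ starting at $y$. Write $T_n=\varphi_n^*$. The maps

$$\Phi_n(y,Y)=\big(\varphi_n(y),\,T_n^{-1}YT_n\big)$$

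of the ordinary manifold $M_o\times\mathfrak s_{\bar0}$ preserve $\Lambda$, because $T_n^{-1}YT_n$ is the push-forward of $Y$ by $\varphi_n$.

We have $T_n^{-1}YT_n-Y=T_n^{-1}[Y,T_n-1]$, and $\mathfrak s_{\bar0}$ is finite-dimensional. Therefore, locally uniformly in coordinates,

$$\Phi_n=\mathrm{id}+\epsilon_nV+o(\epsilon_n),\qquad V(y,Y)=\big(\bar X(y),[Y,X]\big).$$

Fix $y$, and let $\gamma$ be the integral curve of $\bar X$ starting at $y$. Then $(\gamma(t),X)$ is an integral curve of $V$. Fix a small $t>0$. The convergence of Euler's method gives

$$\Phi_n^{\lfloor t/\epsilon_n\rfloor}(y,X)\longrightarrow(\gamma(t),X).$$

Indeed, the error $\eta_j$ after $j$ steps satisfies $\eta_{j+1}\le(1+C\epsilon_n)\eta_j+o(\epsilon_n)$.

For each $s$, the condition $s\in\Lambda(\cdot,\cdot)$ is open, and $\Lambda$ is constant along this sequence. Hence

$$\Lambda(y,X)-t=\Lambda(\gamma(t),X)\subset\Lambda(y,X).$$

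So $\Lambda(y,X)$ is unbounded below. The same argument applied to $T_n^{-1}=1-\epsilon_nX+o(\epsilon_n)$ shows that it is unbounded above. ∎

### The Lie group structure

For $X,Y\in\mathfrak a$ we have $e^{X/n}e^{Y/n}=1+\frac1n(X+Y)+o(\frac1n)$. By Lemma 3(b), $X+Y\in\mathfrak a$. Thus $\mathfrak a$ is a vector space. The map $\exp:\mathfrak a\to\Gamma$, $X\mapsto e^X$, is continuous, by smooth dependence of flows on parameters.

Let $d=\dim\mathfrak a$. Choose $f_1,\dots,f_d\in\mathcal A(M)$ and functionals $\lambda_1,\dots,\lambda_d$, each the value of a partial derivative at a point, such that the linear map on operators

$$\ell(S)=\big(\lambda_i(Sf_i)\big)_{i=1}^d$$

restricts to an isomorphism $\mathfrak a\to\mathbb R^d$. Then $\ell$ is continuous on $\Gamma$, and $\ell\circ\exp$ is a local diffeomorphism at $0$.

We claim that $\ell$ is injective on some open neighbourhood $O$ of $1$ in $\Gamma$. Otherwise there are $S_n\to1$ and $T_n\to1$ with $T_n\ne1$ and $\ell(S_nT_n)=\ell(S_n)$. By Lemma 3, we may assume that $T_n=1+\epsilon_nX+o(\epsilon_n)$ with $0\ne X\in\mathfrak a$. Then

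$$0=\ell\big(S_n(T_n-1)/\epsilon_n\big)\longrightarrow\ell(X)\ne0,$$

a contradiction.

For a small open neighbourhood $\Omega$ of $0$ in $\mathfrak a$, it follows that $\exp\Omega=O\cap\ell^{-1}(\ell(\exp\Omega))$. This set is open in $\Gamma$, and $\exp:\Omega\to\exp\Omega$ is a homeomorphism with inverse $(\ell\circ\exp)^{-1}\circ\ell$. In this chart, near $0$:

- multiplication is the smooth map $(X,Y)\mapsto(\ell\circ\exp)^{-1}\ell(e^Xe^Y)$;
- inversion is $X\mapsto-X$;
- conjugation by $T\in\Gamma$ is the linear map $X\mapsto TXT^{-1}$.

The translates of this chart therefore make $\Gamma$ a Lie group. It acts smoothly on $M$, because flows depend smoothly on parameters.

Conjugation is a continuous representation of $\Gamma$ by automorphisms of $\mathfrak s$, and

$$\tfrac{d}{dt}\big|_{t=0}\,e^{tX}Ye^{-tX}=[X,Y].$$

It preserves $\mathfrak a$ and $\mathfrak s_{\bar1}$, hence also $\mathfrak b$. So $\mathfrak a$ is the Lie algebra of $\Gamma$, and $[\mathfrak a,\mathfrak b]\subset\mathfrak b$. Also $[\mathfrak b,\mathfrak b]\subset\mathfrak a$ by definition.

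Thus $\mathfrak a\oplus\mathfrak b$ is a finite-dimensional Lie superalgebra with even part $\mathrm{Lie}\,\Gamma$. The group $\Gamma$ acts on it by automorphisms, extending $\mathrm{Ad}$, with differential $\mathrm{ad}$. This is the definition of a super Harish-Chandra pair. Since $\mathfrak a\oplus\mathfrak b\subset\mathfrak s$, the dimension bound follows from Theorem A. This proves Theorem B. ∎
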